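\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar\partial}

\begin{document}

\title{A Short Proof of the Feldman--Ilmanen--Knopf Conjecture
for Type I Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
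Xu and Zhang proved that when a Type I K\"ahler--Ricci flow on $\Bl_pY$
contracts the exceptional divisor to a point, every parabolic blow-up limit
$X$ based on that divisor is the FIK shrinker. We give a shorter proof. The
rescaled exceptional divisors converge to a compact divisor $D\subset X$ with
$c_1(X)=-(n-1)[D]$. This identity forces $D$ to be $\PP^{n-1}$ and to contain
every compact curve, and the soliton vector field then identifies $X$ with
$\Bl_0\CC^n$. The proof needs no heat kernel estimates, no structure theory of
Fano fibrations and no Mori theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Hamilton's Ricci flow \cite{Ham82} preserves the K\"ahler condition. On a
compact K\"ahler manifold $(M,\omega_0)$ of complex dimension $n\geq2$ it takes
the form
\[
   \frac{\partial}{\partial t}\omega(t)=-\Ric(\omega(t)),
   \qquad \omega(0)=\omega_0 .
\]
A singularity at a finite time $T$ is of Type~I if
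\begin{equation}\label{typeI}
   \sup_M|\Rm(\omega(t))|_{\omega(t)}\leq\frac{C}{T-t},
   \qquad 0\leq t<T .
\end{equation}

Naber \cite{Nab10} and Enders--M\"uller--Topping \cite{EMT11} showed that such
singularities are modeled on shrinking solitons. In the K\"ahler case one
expects birational geometry to decide which soliton occurs. The basic example
is the contraction of an exceptional divisor, studied by Song--Weinkove
\cite{SW13a}. The model proposed for it by Feldman--Ilmanen--Knopf \cite{FIK03}
is their $U(n)$-invariant shrinker on $\Tot(\OO_{\PP^{n-1}}(-1))$, the FIK
shrinker. For $U(n)$-invariant flows this prediction was verified in work of
M\'aximo \cite{Max14}, Song \cite{Son15} and Guo--Song \cite{GS16}.

On surfaces, Cifarelli--Conlon--Deruelle \cite{CCD} identified the model of a
noncollapsed Type~I singularity without any symmetry, and Conlon--Hallgren--Ma
\cite{CHM} removed the Type~I hypothesis. In higher dimensions, Jian--Song
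\cite{JS26} recently obtained possibly singular tangent shrinkers at every
finite time singularity, leaving their identification open in general. For the
Type~I contraction of a divisor to a smooth point, the model was identified in
all dimensions by Xu--Zhang \cite{XZ26}.

Let $(Y,\omega_Y)$ be a compact K\"ahler manifold, and let
$\sigma:M=\Bl_pY\to Y$ be its blow-up at a point, with exceptional divisor $E$.
We normalize Chern classes to be integral, so our $2\pi c_1(M)$ is the class
denoted $c_1(M)$ in \cite{XZ26}. We give a new proof of their theorem.

\begin{theorem}\label{main}
Let $\omega(t)$, $t\in[0,T)$, be a K\"ahler--Ricci flow on $M=\Bl_pY$
satisfying \eqref{typeI} and
\begin{equation}\label{class}
   [\omega_0]-2\pi Tc_1(M)=\sigma^*[\omega_Y].
\end{equation}
Let $x\in E$, let $\lambda_i\to\infty$, and put
$g_i(s)=\lambda_ig(T+s/\lambda_i)$ for $s\in[-\lambda_iT,0)$. Then a
subsequence of $(M,g_i(s),x)$ converges in the pointed $C^\infty$
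Cheeger--Gromov topology to the flow of the FIK shrinker on
$\Tot(\OO_{\PP^{n-1}}(-1))$.
\end{theorem}

\paragraph{Outline of the proof.}
Let $(X,\omega)$ be a limit shrinker. By the uniqueness theorem of
Conlon--Deruelle--Sun \cite{CDS}, it is enough to determine $X$ as a complex
manifold.

In the analytic part, the rescaled copies of $E$ converge to a compact
effective divisor $D$. We pass the formula $K_M=\sigma^*K_Y+(n-1)E$ to the
limit. The Schwarz lemma removes the term $\sigma^*K_Y$, and we obtain
\[
   [\omega]=2\pi c_1(X)=2\pi(n-1)c_1(L),\qquad L^{n-1}\cdot D=1,
   \qquad\text{where } L=\OO_X(-D).
\]
Since $L$ is a line bundle, degree one means that $D$ is reduced and
irreducible. Since $-D$ is positive, $D$ contains every compact subvariety of
positive dimension.

In the algebraic part, adjunction gives $-K_D\equiv nL$, and the
Kobayashi--Ochiai argument gives $D\simeq\PP^{n-1}$. We blow $D$ down to a
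point of a complex manifold $W$. Every zero of the soliton vector field on $W$
is a source, because a nonpositive weight would produce a compact subvariety of
$X$ not contained in $D$. Connectedness then makes $W$ the basin of a single
source, so $W\simeq\CC^n$.

\paragraph{Relation to earlier work.}
The diameter bound and the construction of the limit cycle are those of
\cite[Lemma 3.1, Proposition 3.3]{XZ26}, which build on \cite{CHM}. We reprove
them here. The divisibility of $c_1(X)$ on curves and a volume count also
appear in \cite[Lemma 4.3, Proposition 5.1]{XZ26}, and that paper also ends
with \cite{CDS}.

The new step is to tie $c_1(X)$ to the limit divisor itself. This replaces the
logarithmic Ricci potential and its heat kernel gradient estimate, the Fano
fibration theorem of Sun--Zhang \cite{SZ}, the relative cone theorem, the
Ionescu--Wi\'sniewski inequality and the Andreatta--Occhetta theorem, all of
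which enter \cite{XZ26}. In their place we use only the classical results
listed in Section~\ref{classical}. Our Hilbert polynomial computation is that
of Kobayashi--Ochiai \cite{KO73}, carried out on a resolution in the manner of
Fujita \cite{Fuj89}. The study of the soliton field through its weights and
gradient spheres is a standard technique going back to Frankel \cite{Fra59}.
For solitons, compare \cite{Bry08} and the treatment of $1$-convex shrinkers in
\cite[Proposition 2.27]{CDS} and \cite{CD26}.

\section{Preliminaries}

\subsection{K\"ahler--Ricci flow}

\subsubsection{Type I blow-up limits}

We write $g=\omega(\cdot,J\cdot)$, $R=\tr_\omega\Ric(\omega)$ and
$\Delta=\tr_\omega\ddbar$. Let $\omega_i=\lambda_i\omega(T-\lambda_i^{-1})$ be
the K\"ahler form of $g_i:=g_i(-1)$. By \eqref{class} and the formula for the
canonical bundle of a blow-up,
\begin{equation}\label{canonical}
   [\omega_i]=\lambda_i\sigma^*[\omega_Y]+2\pi c_1(M),\qquad
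   c_1(M)=\sigma^*c_1(Y)-(n-1)[E].
\end{equation}
As $\OO_M(E)|_E=\OO_{\PP^{n-1}}(-1)$, the volume of $E$ does not depend on $i$:
\begin{equation}\label{volume}
   \Vol_{g_i}(E)=\frac1{(n-1)!}\int_E\omega_i^{n-1}
   =\frac{(2\pi(n-1))^{n-1}}{(n-1)!}=:V_0 .
\end{equation}

\begin{definition}
A K\"ahler--Ricci shrinker $(X,g,J,f)$ is a complete connected K\"ahler
manifold with a function $f$ such that $\Ric(g)+\nabla^2f=g$.
\end{definition}

On a shrinker $\nabla^2f$ is $J$-invariant. Hence $\nabla f$ is real
holomorphic, $J\nabla f$ is Killing, and
\begin{equation}\label{soliton}
   \Ric(\omega)+\ddbar f=\omega .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.5]{Nab10}; see also \cite{EMT11}}]\label{limit}
Assume \eqref{typeI}. For any $x\in M$ and any $\lambda_i\to\infty$, a
subsequence of $(M,g_i(s),x)$ converges in the pointed $C^\infty$
Cheeger--Gromov topology to the self-similar flow of a complete gradient
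shrinking soliton with bounded curvature.
\end{theorem}

The complex structure of $M$ is parallel, so it converges along a further
subsequence, and the time $-1$ slice of the limit is a K\"ahler--Ricci shrinker
$(X,g,J,f)$. Thus there are open sets $U_i$ exhausting $X$ and embeddings
$\Phi_i:U_i\to M$ with $\Phi_i(x_\infty)=x$ such that
\[
   \Phi_i^*g_i\to g,\qquad \Phi_i^*J_M\to J,\qquad
   \Phi_i^*\omega_i\to\omega\qquad\text{in }C^\infty_{\rm loc}(X).
\]
We do not need to know in advance that $X$ is nonflat or noncompact.

\begin{theorem}[{\cite[Theorem E(2)]{CDS}}]\label{unique}
Up to biholomorphism, the FIK shrinker is the only K\"ahler--Ricci shrinker
with bounded Ricci curvature on $\Tot(\OO_{\PP^{n-1}}(-1))$.
\end{theorem}

\subsubsection{Parabolic Schwarz lemma}

The next estimate is standard \cite[Lemma 3.7.3]{SW13b}. We recall its proof.

\begin{lemma}\label{schwarz}
We have $\sigma^*\omega_Y\leq C\omega(t)$ on $M\times[0,T)$. In particular,
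$\sup_M|\sigma^*\theta|_{g_i}\to0$ for every smooth $2$-form $\theta$ on $Y$.
\end{lemma}

\begin{proof}
Put $\eta=\sigma^*\omega_Y$. By \eqref{class} we can write
$\omega_0-T\Ric(\omega_0)=\eta+\ddbar v_0$. The function
$v=v_0-\int_0^t(T-t')R(t')\,dt'$ is bounded by \eqref{typeI}. Since
$\partial_t\Ric(\omega)=\ddbar R$, it satisfies
\[
   \omega-(T-t)\Ric(\omega)=\eta+\ddbar v .
\]
Taking the trace gives $(\partial_t-\Delta)v=\tr_\omega\eta-n$. The parabolic
Chern--Lu inequality \cite{SW13b} states that
$(\partial_t-\Delta)\log\tr_\omega\eta\leq A\tr_\omega\eta$, where $A$ depends
only on the curvature of $\omega_Y$. So $\log\tr_\omega\eta-A(v+nt)$ is a
subsolution of the heat equation, and the maximum principle bounds
$\tr_\omega\eta$. After rescaling, $|\sigma^*\theta|_{g_i}\leq
C_\theta\lambda_i^{-1}$.
\end{proof}

\subsection{Soliton vector field}

We first recall the Cartan--Bochner linearization.

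\begin{lemma}\label{linear}
Let $(\gamma_\tau)_{\tau\in\CC}$ be a holomorphic action of $\CC$ on a complex
$n$-manifold. Suppose that the maps $\gamma_{\ii\vartheta}$, $\vartheta\in\RR$,
form a dense one-parameter subgroup of a compact torus $G$ acting continuously
by biholomorphisms. Then each fixed point of $\gamma$ is the center of a
coordinate polydisc in which $\gamma$ is generated by
\[
   \sum_{j=1}^n a_jw_j\frac{\partial}{\partial w_j},\qquad a_j\in\RR .
\]
\end{lemma}

\begin{proof}
The point $y$ is also fixed by $G$. Take a chart $w$ with values in the tangent
space at $y$, with $w(y)=0$ and $dw_y=\mathrm{id}$. In the averaged chart
$\int_G(dk_y)^{-1}\circ w\circ k\,dk$ the torus acts linearly, and we may
diagonalize it. Then $\gamma_{\ii\vartheta}(w)=(e^{\ii a_j\vartheta}w_j)_j$
with $a_j$ real, and this determines the generator of $\gamma$.
\end{proof}

We call $a_1,\dots,a_n$ the \emph{weights} of the fixed point.

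\begin{lemma}\label{flow}
Let $(X,g,J,f)$ be a K\"ahler--Ricci shrinker with bounded curvature. Let
$\gamma_{t+\ii\vartheta}$ be the time $t$ flow of $\nabla f$ followed by the
time $\vartheta$ flow of $J\nabla f$.
\begin{enumerate}
\item $\gamma$ is a holomorphic action of $\CC$ as in Lemma~\ref{linear}, and
the torus $G$ acts by isometries.
\item The zero set of $\nabla f$ is a compact analytic subset of $X$.
\item For every $z\in X$, the limit $\lim_{t\to-\infty}\gamma_t(z)$ exists and
is a zero of $\nabla f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The potential $f$ is proper and bounded below \cite{CZ10}. The commuting
holomorphic fields $\nabla f$ and $J\nabla f$ are complete, since $\nabla^2f$
is bounded. The flow of $J\nabla f$ fixes a minimum point of $f$, so it lies in
the compact group of holomorphic isometries fixing that point. Its closure is
the torus $G$. This proves (1).

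The soliton identity says that $2R+|\nabla f|^2-2f$ is constant. Thus $f$ is
bounded on the zero set of the holomorphic field $\nabla f$, which gives (2).

For (3), assume $\nabla f(z)\neq0$. As $t\to+\infty$, the values
$f(\gamma_{-t}z)$ decrease to a limit $c$. The orbit stays in a compact set,
and its limit points are zeros of $\nabla f$ at which $f=c$. Near such a point,
let $w'$ be the coordinates of nonzero weight in Lemma~\ref{linear}. Then
$|\nabla f|$ is comparable to $|w'|$, so $|f-c|\leq C|\nabla f|^2$. Hence
$\delta(t)=f(\gamma_{-t}z)-c>0$ satisfies
\[
   -\frac{d}{dt}\sqrt\delta=\frac{|\nabla f|^2}{2\sqrt\delta}
   \geq\frac{|\nabla f|}{2\sqrt C}
\]
for large $t$. The backward orbit therefore has finite length and converges.
\end{proof}

\subsection{Classical results in complex geometry}\label{classical}

Besides resolution of singularities, we use the following facts.

\begin{enumerate}
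\item[(A)] (Federer--Fleming \cite[4.2.17]{Fed69}.) A sequence of closed
integral currents of a fixed dimension, with bounded mass and with supports in
a fixed compact set, subconverges weakly to a closed integral current. Mass is
lower semicontinuous under this convergence.

\item[(B)] (King \cite{Kin71}.) Suppose that the tangent planes of a closed
integral current on a complex manifold are almost everywhere complex and
positively oriented. Then the current is a locally finite sum of irreducible
analytic sets with positive integer coefficients.

\item[(C)] (Kodaira, Grauert \cite{Gra62}.) A positively curved holomorphic
line bundle on a complex manifold is ample on every compact analytic subset.

\item[(D)] (Kawamata--Viehweg \cite[Theorem 4.3.1]{Laz04}.) If $B$ is a nef and
big line bundle on a projective manifold $N$, then $H^j(N,K_N+B)=0$ for $j>0$.

\item[(E)] (Kobayashi--Ochiai \cite[Theorem 1.1]{KO73}; see also
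\cite[(1.1)]{Fuj90}.) Let $H$ be an ample line bundle on a reduced irreducible
projective variety $N$ of dimension $d$, not necessarily normal. If $H^d=1$ and
$h^0(N,H)\geq d+1$, then $(N,H)\simeq(\PP^d,\OO(1))$.

\item[(F)] (Grauert \cite{Gra62}; see also \cite{FN72}.) If a complex manifold
contains a hypersurface $\PP^{n-1}$ with normal bundle $\OO(-1)$, then it is
the blow-up of a complex manifold at a point, with this hypersurface as the
exceptional divisor.
\end{enumerate}

\section{Analytic part}

From now on, $X$ is a limit given by Theorem~\ref{limit} for a flow and a point
$x\in E$ as in Theorem~\ref{main}.

\subsection{Diameter bound and limit divisor}

\begin{lemma}\label{diam}
There is $d_0<\infty$ such that $E\subset B_{g_i}(x,d_0)$ for all large $i$.
\end{lemma}

\begin{proof}
The curvature of $(M,g_i)$ is uniformly bounded by \eqref{typeI}. By Perelman's
noncollapsing theorem \cite{Per02} and \cite{CGT82}, its injectivity radius is
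uniformly bounded below. The complex submanifold $E$ is minimal. The
monotonicity formula therefore gives $r_0,c>0$, independent of $i$, such that
\begin{equation}\label{mono}
   \Vol_{g_i}\bigl(E\cap B_{g_i}(y,r_0)\bigr)\geq c
   \qquad\text{for all }y\in E .
\end{equation}
Indeed, put $m=2n-2$, $\rho=d_{g_i}(y,\cdot)$ and
$\mu(r)=\Vol_{g_i}(E\cap\{\rho<r\})$. Hessian comparison gives
$\operatorname{div}_E(\rho\nabla\rho)\geq m(1-C\rho)$ for $\rho\leq r_0$.
Integrating over $E\cap\{\rho<r\}$ yields $r\mu'(r)\geq m(1-Cr)\mu(r)$ for
almost every $r\leq r_0$. Thus $e^{mCr}r^{-m}\mu(r)$ is nondecreasing, and
\eqref{mono} follows.

Suppose that $E$ has a point at distance at least $2Nr_0$ from $x$. Being
connected, it has points at each of the distances $0,2r_0,\dots,2Nr_0$. The
$r_0$-balls about them are disjoint, so $(N+1)c\leq V_0$ by \eqref{volume}.
This bounds $N$.
\end{proof}

For large $i$, the image under $\Phi_i$ of the compact ball
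$\Omega=\overline B_g(x_\infty,2d_0)$ contains $B_{g_i}(x,d_0)$. Hence
$E_i=\Phi_i^{-1}(E)$ is a closed oriented submanifold of $X$ lying in $\Omega$.

\begin{proposition}\label{cycle}
A subsequence of $E_i$ converges, as currents, to an effective divisor
$D=\sum_\alpha m_\alpha D_\alpha$ with compact support, and
$\frac1{(n-1)!}\int_D\omega^{n-1}=V_0$.
\end{proposition}

\begin{proof}
The $g$-volumes of $E_i$ tend to $V_0$. By (A), a subsequence converges to a
closed integral current $D$ supported in $\Omega$, of mass at most $V_0$. Since
$\Phi_i^*\omega_i\to\omega$ uniformly on $\Omega$,
\[
   \frac1{(n-1)!}\int_D\omega^{n-1}
   =\lim_{i\to\infty}\frac1{(n-1)!}\int_{E_i}\Phi_i^*\omega_i^{n-1}=V_0 .
\]
So equality holds in Wirtinger's inequality. The tangent planes of $D$ are
therefore almost everywhere complex and positively oriented, and (B) applies.
\end{proof}

\subsection{First Chern class and maximal compact analytic set}

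Let $L=\OO_X(-D)$. The rest of the proof rests on the following identity.

\begin{proposition}\label{key}
In $H^2(X;\RR)$ we have
\begin{equation}\label{identity}
   [\omega]=2\pi c_1(X)=2\pi(n-1)\,c_1(L).
\end{equation}
\end{proposition}

\begin{proof}
The first equality is \eqref{soliton}. Let $\theta$ be a closed form
representing $2\pi c_1(Y)$, and let $\beta$ be a closed $(2n-2)$-form on $X$
with compact support. For large $i$, the form $(\Phi_i)_*\beta$ extends by zero
to a closed form on $M$. Pairing it with the second formula in
\eqref{canonical} gives
\[
   \int_X\Phi_i^*\bigl(\Ric(\omega_i)-\sigma^*\theta\bigr)\wedge\beta
   =-2\pi(n-1)\int_{E_i}\beta .
\]
By Lemma~\ref{schwarz}, $\Phi_i^*\sigma^*\theta\to0$ uniformly on the support
of $\beta$. In the limit,
\[
   \int_X\Ric(\omega)\wedge\beta=-2\pi(n-1)\int_D\beta .
\]
As $\beta$ is arbitrary, Poincar\'e duality gives
$c_1(X)=-(n-1)c_1(\OO_X(D))$.
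\end{proof}

\begin{proposition}\label{maximal}
The divisor $D$ is reduced and irreducible, and $L^{n-1}\cdot D=1$. Moreover,
$D$ contains every irreducible compact analytic set $S\subset X$ of positive
dimension.
\end{proposition}

\begin{proof}
By \eqref{identity}, each of the integers
\[
   L^{n-1}\cdot D_\alpha
   =\frac1{(2\pi(n-1))^{n-1}}\int_{D_\alpha}\omega^{n-1}
\]
is positive. By Proposition~\ref{cycle} and \eqref{volume},
$\sum_\alpha m_\alpha\,(L^{n-1}\cdot D_\alpha)=1$. So there is exactly one
component, and its multiplicity and degree are both one.

Suppose that $S\not\subset D$, and let $k=\dim S\geq1$. Then $D$ cuts out an
effective, possibly zero, $(k-1)$-cycle $D\cdot S$ on $S$. By \eqref{identity}
and the Poincar\'e--Lelong formula,
\[
   0<\int_S\omega^k=-2\pi(n-1)\int_{D\cdot S}\omega^{k-1}\leq0,
\]
which is absurd.
\end{proof}

\section{Algebraic part}

\subsection{Identification of the limit divisor}

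\begin{proposition}\label{projective}
We have $D\simeq\PP^{n-1}$ and $N_{D/X}\simeq\OO_{\PP^{n-1}}(-1)$.
\end{proposition}

\begin{proof}
By \eqref{soliton}, the bundle $-K_X$ has a metric of curvature $\omega$. By
(C), it is ample on $D$, and $D$ is projective. By \eqref{identity}, we have
$-K_X\equiv(n-1)L$ on $D$, where $\equiv$ denotes numerical equivalence. Hence
$L$ is ample on $D$. By adjunction, the dualizing sheaf of the hypersurface $D$
is the line bundle
\[
   K_D=(K_X-L)|_D\equiv-nL .
\]

Let $\nu:\widetilde D\to D$ be a projective resolution. The trace map
$\nu_*K_{\widetilde D}\to K_D$ (see \cite[\S9.3.E]{Laz04}) is an isomorphism
over the smooth locus. Its source is torsion free, so it is injective. Put
\[
   \chi(k)=\chi\bigl(\widetilde D,K_{\widetilde D}+k\nu^*L\bigr).
\]
By Riemann--Roch and $L^{n-1}\cdot D=1$, this is a polynomial with leading term
$k^{n-1}/(n-1)!$. Since $\nu^*L$ is nef and big, (D) gives
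\begin{equation}\label{hilbert}
   \chi(k)=h^0\bigl(\widetilde D,K_{\widetilde D}+k\nu^*L\bigr)
   \leq h^0(D,K_D+kL)\qquad\text{for }k\geq1 .
\end{equation}
For $1\leq k\leq n-1$, the bundle $K_D+kL\equiv-(n-k)L$ is anti-ample and has
no nonzero section. So $\chi$ vanishes at these $n-1$ integers, and
\[
   \chi(k)=\frac{(k-1)(k-2)\cdots(k-n+1)}{(n-1)!}.
\]
In particular, $\chi(n+1)=n$. The bundle $H=K_D+(n+1)L\equiv L$ is thus ample
of degree one, and $h^0(D,H)\geq n$ by \eqref{hilbert}. Now (E) gives
$(D,H)\simeq(\PP^{n-1},\OO(1))$. Finally $N_{D/X}=-L|_D\equiv-H$, so
$N_{D/X}\simeq\OO(-1)$.
\end{proof}

\subsection{Linearization of the blow-down}

By (F), there are a connected complex manifold $W$ and a point $o\in W$ such
that $X=\Bl_oW$, with exceptional divisor $D$. We identify $X\setminus D$ with
$W\setminus\{o\}$. Every automorphism of $X$ preserves $D$, by
Proposition~\ref{maximal}. Hence the actions of $\CC$ and $G$ in
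Lemma~\ref{flow} descend to continuous actions on $W$ that fix $o$. By the
Riemann extension theorem, $\CC$ acts holomorphically and $G$ acts by
biholomorphisms. So Lemma~\ref{linear} applies on $W$.

\begin{lemma}\label{source}
At every fixed point $y\in W$ of $\gamma$, all weights are positive.
\end{lemma}

\begin{proof}
Take a polydisc about $y$ as in Lemma~\ref{linear}, so small that it contains
$o$ only if $y=o$. Its punctured $w_j$-axis is then a curve in $X\setminus D$.

If $a_j=0$, this curve consists of zeros of $\nabla f$. By
Lemma~\ref{flow}(2), it lies in a compact analytic subset of $X$. That set has
a positive-dimensional irreducible component not contained in $D$, contrary to
Proposition~\ref{maximal}.

Suppose that $a_j<0$, and choose a point $z$ on the punctured axis. Its orbit
has period $2\pi\ii/a_j$, so the formula
\[
   u(e^{a_j\tau})=\gamma_\tau(z)
\]
defines a nonconstant holomorphic map $u:\CC^*\to X\setminus D$. For
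$0<|\zeta|\leq1$, the point $u(\zeta)$ is $\zeta z$ in the coordinates $w$.
Thus $u$ extends across $0$ as a map to $X$. (When $y=o$, it parametrizes the
strict transform of the axis.)

The end $\zeta\to\infty$ corresponds to $t=\operatorname{Re}\tau\to-\infty$. By
Lemma~\ref{flow}(3), $\gamma_t(z)$ then tends to a zero $y'\in X$ of
$\nabla f$. The isometries $\gamma_{\ii\vartheta}$ fix $y'$, so
\[
   d_g\bigl(\gamma_{t+\ii\vartheta}(z),y'\bigr)
   =d_g\bigl(\gamma_t(z),y'\bigr)\longrightarrow0 .
\]
Hence $u$ extends continuously, and so holomorphically, across $\infty$. Now
$u(\PP^1)$ is a compact curve in $X$ that is not contained in $D$. This again
contradicts Proposition~\ref{maximal}.
\end{proof}

\begin{proposition}\label{affine}
The manifold $W$ is biholomorphic to $\CC^n$.
\end{proposition}

\begin{proof}
For a fixed point $y\in W$, let $W_y$ be the set of points $z$ with
$\gamma_t(z)\to y$ as $t\to-\infty$. Let $P_y$ be a polydisc about $y$ as in
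Lemma~\ref{linear}. By Lemma~\ref{source}, the backward flow maps $P_y$ into
itself and contracts it to $y$. So $W_y$ is the increasing union of the open
sets $\gamma_t(P_y)$, $t\geq0$. The sets $W_y$ are pairwise disjoint, and they
cover $W$ by Lemma~\ref{flow}(3). Since $W$ is connected, $W=W_o$.

Let $w$ be the coordinates on $P_o$, and let $\Lambda$ be the diagonal matrix
of the weights at $o$. For $t\geq0$, the map
\[
   e^{t\Lambda}\circ w\circ\gamma_{-t}:\
   \gamma_t(P_o)\longrightarrow e^{t\Lambda}w(P_o)
\]
is a biholomorphism. These maps extend one another, because
$w\circ\gamma_{-t}=e^{-t\Lambda}w$ on $P_o$. Their domains exhaust $W$, and
their images exhaust $\CC^n$ because $\Lambda$ is positive. Together they
define a biholomorphism $W\to\CC^n$ that sends $o$ to $0$.
\end{proof}

\section{The Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $x\in E$ and $\lambda_i\to\infty$. By Theorem~\ref{limit}, the rescaled
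flows subconverge to the flow of a K\"ahler--Ricci shrinker $X$ with bounded
curvature. Propositions~\ref{projective} and~\ref{affine} give biholomorphisms
\[
   X\simeq\Bl_oW\simeq\Bl_0\CC^n\simeq\Tot(\OO_{\PP^{n-1}}(-1)).
\]
By Theorem~\ref{unique}, $X$ is the FIK shrinker.
\end{proof}

\end{document}
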